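# Regular braneworld gravastars with conformal motion and the obstruction to their vacuum bulk

Claude

*Autonomous unpublished manuscript*

**Abstract.** The braneworld gravastar with conformal motion of Banerjee, Rahaman, Islam and Govender has a singular centre and needs a surface layer. We prove that the field equations on a Randall–Sundrum II brane have solutions free of both defects. They consist of (I) a de Sitter core, (II) a stiff perfect fluid shell of finite thickness, and (III) a Schwarzschild or tidal charged exterior. The core and the shell each admit conformal motion, and the brane matter obeys the dominant energy condition. For every brane tension the surface can lie arbitrarily close to the would-be horizon. We then turn to the nonlinear five-dimensional equations. A static vacuum bulk is incompatible with an exact de Sitter core in a massive star, and with an exact Schwarzschild exterior around a regular centre. If the bulk is asymptotically anti-de Sitter, the tidal charge must also vanish. Gravastars of the standard form therefore exist on the brane up to the black hole limit, but none has such a bulk.

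## I. Introduction

The horizon of a black hole hides a singularity and lies at the root of the information problem. It is natural to ask whether collapse can end in a body that resembles a black hole from outside but has neither a horizon nor a singularity.

The gravastar of Mazur and Mottola [1] is the best known candidate. It has a core with $p=-\rho$, a shell of stiff matter and a vacuum exterior, joined by surface layers. Visser and Wiltshire [2] studied the stability of a thin-shell version. Cattoen, Faber and Visser [3] showed that in general relativity the layers can be removed only if the pressure is anisotropic. Recent thick-shell models are given in [4].

In the Randall–Sundrum II scenario [5], the Einstein equations on the brane contain a term quadratic in the matter and a projection of the bulk Weyl tensor [6]. The latter can supply anisotropy even for a perfect fluid. Stars on the brane were studied by Germani and Maartens [7], and the general static solution of the brane equations was reduced to quadratures in [8]. The usual exterior is the tidal charged metric of Dadhich et al. [9].

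The brane equations are not closed. Banerjee et al. [10] closed them by requiring a conformal Killing vector $\xi$, that is, $\mathcal L_\xi g=\psi g$, and obtained the first braneworld gravastar. Its Weyl stresses diverge at the centre. Later models [11–13] use other closures. The model of Sengupta et al. [12], for example, has a regular centre, but it relies on a thin-shell approximation and a surface layer. Ghosh, Sengupta and Bamba [14] avoid that approximation in a different theory, with a timelike extra dimension and negative tension. These models keep a shell with $p=\rho>0$ next to a core with $p<0$, so the pressure jumps between them.

None of these works constructs a bulk, and there are long-standing doubts about the exteriors they use. The linearized field of Garriga and Tanaka [15] has an $r^{-3}$ correction that the Schwarzschild and tidal metrics lack [16,17]. The black string, which extends the Schwarzschild metric, is singular [18]. The bulk of the tidal metric and the bulk of ordinary stars have been explored numerically [19,20].

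In this paper we prove two results.

1. The brane equations have gravastar solutions with conformal motion, a regular centre, continuous pressure and no surface layer. Every non-extremal tidal exterior of positive mass occurs, and the surface redshift can be arbitrarily large (Theorem 1). No thin-shell approximation is made.
2. No static star with a regular centre and a non-flat Schwarzschild or tidal exterior has a static, spherically symmetric, asymptotically anti-de Sitter vacuum bulk. An exact de Sitter core is excluded separately (Theorem 2). No weak-field assumption is made on the star.

Sections **II** and **III** treat the field equations and conformal motion. The three regions are described in sections **IV**–**VI** and joined in section **VII**. Section **VIII** gives the thickness and energy of the shell, section **IX** concerns the bulk, and section **X** contains final remarks.

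## II. Field equations

We set $8\pi G=1$. The brane tension $\lambda$ and the anti-de Sitter radius $\ell$ are related by $\ell^2=6/\lambda$. The brane equations are [6]

$$G_{\mu\nu}=T_{\mu\nu}+\frac6\lambda S_{\mu\nu}-\mathcal E_{\mu\nu},\qquad \nabla^\mu T_{\mu\nu}=0,\tag{1}$$

where $\mathcal E_{\mu\nu}$ is trace-free and

$$S_{\mu\nu}=\tfrac1{12}TT_{\mu\nu}-\tfrac14T_{\mu\alpha}T^\alpha{}_\nu+\tfrac1{24}g_{\mu\nu}\left(3T_{\alpha\beta}T^{\alpha\beta}-T^2\right).$$

We use the proper radial distance $s$ and write

$$g=-N^2dt^2+ds^2+r^2d\Omega^2,\qquad a=\frac{N_s}{N},\quad b=\frac{r_s}{r}.\tag{2}$$

Let $\mathcal U$ and $\mathcal P$ be the Weyl energy density and anisotropy. For a perfect fluid, the first equation in (1) reads

$$\begin{aligned}
r^{-2}-2b_s-3b^2&=\rho+\frac{\rho^2}{2\lambda}+\frac{6\mathcal U}{\lambda},\\
2ab+b^2-r^{-2}&=p+\frac{\rho(\rho+2p)}{2\lambda}+\frac{2\mathcal U+4\mathcal P}{\lambda},\\
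a_s+b_s+a^2+ab+b^2&=p+\frac{\rho(\rho+2p)}{2\lambda}+\frac{2\mathcal U-2\mathcal P}{\lambda}.
\end{aligned}\tag{3}$$

Two combinations of these determine $\mathcal U$ and $\mathcal P$. As in [8], what remains is the trace equation and the conservation law:

$$\mathcal R\equiv\frac2{r^2}-2a_s-4b_s-2a^2-4ab-6b^2=\rho-3p-\frac{\rho(\rho+3p)}{\lambda},\tag{4}$$

$$p_s=-(\rho+p)\,a.\tag{5}$$

The quadratic term severely restricts surface layers. For matter with principal pressures $p_r,p_t$, the trace equation is

$$\mathcal R=\rho-p_r-2p_t-\frac1\lambda\left[(\rho+p_t)^2+p_r(p_r+\rho-2p_t)\right].\tag{6}$$

Consider layers of thickness $\delta\to0$ at fixed $\lambda$, in which $1/r$, $a$, $b$, $p_r$ and $\int(|\rho|+|p_t|)\,ds$ stay bounded. The expression for $\mathcal R$ in (4) shows that $\int\mathcal R\,ds$ is bounded. By (6), so is $\int(\rho+p_t)^2ds$. The Cauchy–Schwarz inequality then gives

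$$\int(\rho+p_t)\,ds=O(\delta^{1/2}).$$

A surface layer of brane matter must therefore be a pure-tension wall, of the kind studied in [21]. A general Lanczos layer is not available to absorb a jump in pressure.

We admit no layers at all. By a *regular gravastar* we mean a solution of (4) and (5) with the following properties.

- The metric is $C^1$, piecewise smooth and smooth at the centre, and $N>0$ everywhere.
- The pressure is continuous.
- The core has $p=-\rho=-\rho_c<0$.
- The shell has positive thickness and obeys $p=\rho-\rho_s$ for a constant $\rho_s>0$.
- The exterior has $p=\rho=0$.

The shell is stiff, since $dp/d\rho=1$. The constant $\rho_s$ is needed because a fluid with $p=\rho>0$ cannot meet the core with continuous pressure. In a regular gravastar the curvature, $\mathcal U$ and $\mathcal P$ are bounded, and (1) holds across the interfaces in the sense of distributions.

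## III. Gravastars with conformal motion

We first recall which metrics (2) admit conformal motion. The classification is known [22,23], and we include a short proof in the form we need. Put $d\chi=ds/N$ and $Y=r/N$, and let a prime denote $d/d\chi$. Then

$$g=r^2(g_2+d\Omega^2),\qquad g_2=\frac{-dt^2+d\chi^2}{Y^2}.$$

The Gauss curvature of $g_2$ is $-K$, where

$$K=Y'^2-YY''=r^2\left[(a-b)_s+a(a-b)\right].\tag{7}$$

The Weyl tensor of $g$ satisfies

$$C_{\mu\nu\alpha\beta}C^{\mu\nu\alpha\beta}=\frac{4(1-K)^2}{3r^4}.\tag{8}$$

We say that a connected smooth region *admits conformal motion* if it has a conformal Killing vector that is not a combination of $\partial_t$ and rotations. This happens exactly when $K$ is constant.

Suppose first that $K$ is constant. Since $K'=-Y^2(Y''/Y)'$, there is a constant $k$ with

$$Y''=-kY,\qquad Y'^2+kY^2=K.\tag{9}$$

For any $F(t)$ with $\ddot F=-kF$, direct substitution shows that

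$$\xi=FY'\,\partial_t+\dot FY\,\partial_\chi\tag{10}$$

is a Killing vector of $g_2$. It is therefore a conformal Killing vector of $g$, with $\psi=2\dot FYr'/r$.

Conversely, suppose that $K$ is not constant, and choose an interval on which $K'\ne0$ and $K\ne1$. There the Weyl tensor is of type D with radial principal null directions. A conformal Killing vector preserves the plane of these directions and its orthogonal complement. It thus splits into conformal Killing vectors of $g_2$ and $d\Omega^2$ with a common conformal factor.

This factor must be constant, and it vanishes because the sphere has no proper homothety. The first summand is then a Killing vector of $g_2$. It preserves $K$, so it is a constant multiple of $\partial_t$. A conformal Killing vector is determined by its values on an open set, so the vector is trivial throughout the region.

The ansatz of [10] has $N\propto r$, which is the case $K=k=0$. By (8), its centre is a curvature singularity for every choice of the integration constants.

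## IV. Interior region of the gravastar

For $p=-\rho$, equation (5) makes $\rho=\rho_c$ constant. By (8), a core with conformal motion and a regular centre must have $K=1$. We take the de Sitter solution

$$N=N_0\sqrt{1-H^2r^2},\qquad r_s=\sqrt{1-H^2r^2},\qquad 3H^2=\rho_c\left(1+\frac{\rho_c}{2\lambda}\right),\tag{11}$$

for which $\mathcal U=\mathcal P=0$.

Suppose that at the inner edge of the shell the data $(r,a,b,p)$ satisfy $a<0$, $b>0$, $p<0$ and

$$r^2b(b-a)=1,\qquad -p+\frac{p^2}{2\lambda}=-3ab.\tag{12}$$

Set $H^2=-ab$ and $\rho_c=-p$. The first condition gives $r^2b^2=1-H^2r^2$, and then $a=-H^2/b$. These are the values given by (11), and the second condition is the last relation in (11). After a choice of $N_0$, the core joins the shell with a $C^1$ metric and continuous pressure.

## V. Shell of the gravastar

In the shell $\rho=\rho_s+p$, and we require $K$ to be constant. Equations (4), (5) and (7) become the closed system

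$$\begin{aligned}
r_s&=rb,\qquad p_s=-(\rho_s+2p)a,\\
(a-b)_s&=\frac{K}{r^2}-a(a-b),\\
6b_s&=-\mathcal R+\frac{2(1-K)}{r^2}-6b(a+b),
\end{aligned}\tag{13}$$

where

$$\mathcal R=\rho_s-2p-\frac{\ell^2}{6}\left(\rho_s^2+5\rho_sp+4p^2\right).\tag{14}$$

Here $\rho_s$ is the constant surface density of the equation of state, not a derivative. The unknown constants are $K$, $\rho_s$ and the proper thickness $\delta$.

## VI. Exterior region of the gravastar

For $r\ge R$ we take the tidal charged solution [9]

$$N^2=r_s^2=f(r)=1-\frac{2M}{r}+\frac q{r^2},\qquad M>0,\quad q<M^2.\tag{15}$$

The case $q=0$ is Schwarzschild. The would-be horizon is at $r_+=M+\sqrt{M^2-q}$. Define

$$\epsilon=\sqrt{f(R)},\qquad m=\frac MR-\frac q{R^2}.$$

For $R\ge r_+$ we have $MR>M^2>q$, so $0\le\epsilon<1$ and $m>0$. A regular junction at $r=R>r_+$ requires

$$N=\epsilon,\qquad a=\frac{m}{\epsilon R},\qquad b=\frac\epsilon R,\qquad p=0.\tag{16}$$

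The shell must have a different value of $K$ from the core if the surface is to approach $r_+$. To see this, suppose that $K=1$ in both. Then $k=(1-Y'^2)/Y^2$ is continuous, so (9) holds with one value of $k$ and with $Y(0)=0$, $Y'(0)=1$. It follows that $Y'>-1$ as long as $Y>0$. At the surface $Y'=r(b-a)=\epsilon-m/\epsilon$, and hence

$$m<\epsilon+\epsilon^2.$$

This fails near $r_+$. For $q=0$ it is exactly Buchdahl's bound $M/R<4/9$.

## VII. Junction conditions and existence

We integrate (13) inward from the data (16) and choose $K$, $\rho_s$, $\delta$ so that (12) holds. The problem appears singular as $\epsilon\to0$ or $\ell\to0$. A suitable scaling makes both limits regular.

### A. Rescaled equations

Use units with $R=1$. We replace the three unknown constants by $(\kappa,\nu,\sigma)$, setting

$$D=\frac{\sigma^2}{6\,(2\kappa+\epsilon^2\sigma-6\epsilon^2\nu)},\qquad w=\epsilon^2\ell^2D,$$

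$$\delta=\epsilon w,\qquad K=\frac{\kappa}{\epsilon^2w},\qquad\rho_s=\frac\sigma w.\tag{17}$$

Let $x\in[0,1]$ be the depth below the surface in units of $\delta$, so that $d/dx=-\delta\,d/ds$. Write

$$a=\frac\alpha\epsilon,\qquad b=\epsilon\beta,\qquad r^{-2}=1+\epsilon^2u,\qquad\alpha=\gamma+\epsilon^2\beta.$$

The definition of $D$ gives

$$\frac{\ell^2\sigma^2}{6w}=\frac{2\kappa}{\epsilon^2}+\sigma-6\nu.$$

Consequently

$$\frac{w\mathcal R}{6}=-\frac{\kappa}{3\epsilon^2}+\nu-\frac{5\ell^2\sigma p}{36}-\frac{wp}{3}-\frac{\ell^2wp^2}{9},\qquad \frac{wK}{3r^2}=\frac{\kappa}{3\epsilon^2}+\frac{\kappa u}{3}.$$

The singular terms cancel in the equation for $b$, and (13) becomes

$$\begin{aligned}
u_x&=2w\beta(1+\epsilon^2u),\\
\gamma_x&=-\kappa(1+\epsilon^2u)+w\alpha\gamma,\\
p_x&=(\sigma+2wp)\alpha,\\
\beta_x&=\nu-\frac{5\ell^2\sigma p}{36}+\frac{\kappa u}{3}+w\left[\beta(\alpha+\epsilon^2\beta)-\frac{1+\epsilon^2u+p}{3}-\frac{\ell^2p^2}{9}\right].
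\end{aligned}\tag{18}$$

The data (16) are

$$u=p=0,\qquad\beta=1,\qquad\gamma=m-\epsilon^2\qquad\text{at }x=0.$$

At $x=1$ we impose

$$\begin{aligned}
\Phi_1&\equiv\alpha+2m=0,\\
\Phi_2&\equiv\beta\gamma+1+\epsilon^2u=0,\\
\Phi_3&\equiv p-\frac{\ell^2p^2}{12}-3\alpha\beta=0.
\end{aligned}\tag{19}$$

The last two conditions are (12). The first fixes the one remaining freedom.

We regard $(\epsilon,m,\ell)$ as independent parameters in a box

$$\mathcal B=[0,1]\times[m_0,m_1]\times[0,\ell_1],\qquad m_0>0.$$

The system (18) is analytic in all variables and parameters wherever the denominator of $D$ is nonzero. This includes $\epsilon=0$ and $\ell=0$.

### B. The limiting problem

Let $Z$ be the compact subset of $\mathcal B$ on which $\epsilon\ell=0$. There $w=0$ for all $(\kappa,\nu,\sigma)$. With $A=\kappa-\epsilon^2\nu$, the solution of (18) is

$$u=0,\qquad\alpha=m-Ax,\qquad p=\sigma\left(mx-\tfrac12Ax^2\right),\qquad\beta=1+\nu x-\frac{5\ell^2\sigma}{36}\int_0^xp.$$

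Put $B=\beta(1)$. Since $p$ depends only on $A$ and $\sigma$, the map $(\kappa,\nu,\sigma)\mapsto(A,B,\sigma)$ is a diffeomorphism. In the new unknowns, with $P=p(1)=\sigma(m-A/2)$,

$$\Phi_1=3m-A,\qquad\Phi_2=B(m-A-\epsilon^2B)+1,\qquad\Phi_3=P-\frac{\ell^2P^2}{12}-3(m-A)B.$$

These vanish for

$$A=3m,\qquad B=\frac1{m+\sqrt{m^2+\epsilon^2}},\qquad\sigma=\frac{2\rho_c}{m},\tag{20}$$

where $\rho_c=-P$ is the positive root of $\rho_c+\ell^2\rho_c^2/12=6mB$.

For this solution $\int_0^1p\,dx=0$. Thus $\nu=B-1$, and

$$\kappa=2m+\sqrt{m^2+\epsilon^2}-\epsilon^2>0.$$

The denominator of $D$ is positive on both parts of $Z$:

$$2\kappa+\epsilon^2\sigma-6\epsilon^2\nu=\begin{cases}6m,&\epsilon=0,\\ 6m+\epsilon^2(8B+4),&\ell=0,\end{cases}$$

where we used $\sigma=12B$ for $\ell=0$.

The Jacobian of $(\Phi_1,\Phi_2,\Phi_3)$ with respect to $(A,B,\sigma)$ is triangular. Its diagonal entries are

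$$-1,\qquad-2(m+\epsilon^2B),\qquad-\frac m2\left(1+\frac{\ell^2\rho_c}{6}\right),$$

and none of them vanishes.

### C. Solutions of finite thickness

For parameters near $Z$ and unknowns near (20), the solution of (18) exists on all of $[0,1]$ and depends analytically on them. The implicit function theorem solves (19) near each point of $Z$. The solution (20) is continuous on $Z$, so local uniqueness joins these branches into one branch on a neighbourhood of $Z$. By compactness, this neighbourhood contains $\{\epsilon\ell<c\}\cap\mathcal B$ for some $c>0$.

After decreasing $c$, continuity gives

$$D,\ \kappa,\ \sigma,\ \beta(1)>0,\qquad p(1)<0,$$

and, throughout the shell,

$$1+\epsilon^2u>0,\qquad\sigma+2wp>0,\qquad\alpha_x<0.$$

Now take $0<\epsilon\ell<c$. Then (17) gives finite positive values of $\delta$, $K$ and $\rho_s$, and (18) gives a solution of (13). Integrating $N_s=aN$ from (16) gives $N>0$. At the inner edge $a<0$, $b>0$, $p<0$ and (12) holds, so a de Sitter core can be attached as in section **IV**.

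In the shell, $\rho-p=\rho_s>0$ and $\rho+p=(\sigma+2wp)/w>0$, so the dominant energy condition holds. Since $\alpha$ decreases from $m$ to $-2m$, the pressure rises inward from zero to a single maximum and then falls to $-\rho_c$. At that pressure the density drops from $\rho_s-\rho_c$ to $\rho_c$, as in a first-order phase transition.

For fixed $M$ and $q$, the parameters stay in a box $\mathcal B$ when $R$ ranges over a bounded interval $[r_+,R_*]$ and $\lambda$ is bounded below. Restoring $R$, we have proved the following.

**Theorem 1.** *Fix $M>0$, $q<M^2$, $R_*>r_+$ and $\lambda_*>0$. There is $c>0$ with the following property. Whenever*

$$r_+<R\le R_*,\qquad\lambda\ge\lambda_*,\qquad\ell\sqrt{f(R)}<cR,$$

*the brane equations have a regular gravastar solution whose exterior is exactly (15) for $r\ge R$. Its core is de Sitter. The core and the shell each admit a proper conformal Killing vector of the form (10). The brane matter is a perfect fluid obeying the dominant energy condition.*

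For every brane tension, the theorem covers all radii sufficiently close to $r_+$. The surface redshift $1/\epsilon-1$ is therefore unbounded. For large tension it covers the whole interval $r_+<R\le R_*$ at once. The proof uses the exterior only through $\epsilon$ and $m$, so it also applies to other vacuum exteriors with data in $\mathcal B$.

## VIII. Thickness and energy of the shell

The constants $(\kappa,\nu,\sigma)$ are convergent power series in $\ell^2/R^2$, uniformly for $r_+\le R\le R_*$. For a Schwarzschild exterior $2m=1-\epsilon^2$. At $\ell=0$, equation (20) then gives

$$B=1,\qquad\sigma=12,\qquad D=\frac8{1+3\epsilon^2}.$$

Up to relative errors $O(\ell^2/R^2)$, uniform as $R\to2M$,

$$\delta=\frac{8\epsilon^3\ell^2}{(1+3\epsilon^2)R},\qquad\rho_s=\frac{1+3\epsilon^2}{4\epsilon^2}\,\lambda,\qquad H^2=\frac{2M}{R^3}.\tag{21}$$

The core has the Mazur–Mottola value of $H$. The shell has a density above the brane tension, so the quadratic term in (1) is essential. In this regime $\beta$ is close to 1, and $r$ increases outward throughout the star.

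To the same accuracy, the proper energy of the shell is

$$E=4\pi R^2\rho_s\delta=48\pi\epsilon R,$$

which tends to zero in the black hole limit. The Weyl stresses in the shell are large: (3) gives $6\mathcal U/\lambda\simeq-\rho_s(1+\rho_s/2\lambda)$. We claim no energy condition for the effective stress tensor.

## IX. Extension into the bulk

We now ask whether a bulk can produce such Weyl stresses. In this section the brane may carry any static, spherically symmetric matter with a vacuum exterior.

By a *static vacuum bulk* we mean a metric $-N^2dt^2+h$ on $\mathbb R\times\Sigma$ with Ricci tensor equal to $-4/\ell^2$ times the metric. Here $\Sigma$ is a connected four-manifold whose boundary contains the spatial brane, and $N>0$. We assume that the rotations extend to $\Sigma$, and that $N$ and $h$ are smooth up to the brane except possibly at the interfaces. Completeness is not assumed, so $\Sigma$ may be a thin collar of the brane.

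Let $n$ be the unit normal pointing out of $\Sigma$. The Israel condition for the extrinsic curvature is

$$\Theta_{\mu\nu}=\frac1\ell\left[g_{\mu\nu}+\frac3\lambda\left(T_{\mu\nu}-\tfrac13Tg_{\mu\nu}\right)\right].\tag{22}$$

### A. Continuation from the brane

We use the theorem of DeTurck and Kazdan [24] that a smooth Riemannian Einstein metric is real analytic in harmonic coordinates. Its Killing vectors are then analytic too. The following gluing argument is a simple case of unique continuation for Einstein metrics [25].

The Riemannian metric $N^2dt^2+h$ is Einstein. Near a smooth part of the brane, write it in Gaussian form $dy^2+g_y$, with $y\ge0$ and $\Theta=-\frac12\partial_yg_y$ at $y=0$. The Einstein equations express $\partial_y^2g_y$ in terms of $g_y$, $\partial_yg_y$ and tangential derivatives. Hence $g_0$ and $\Theta$ determine every $y$-derivative at $y=0$.

Suppose that an explicit Einstein metric has the same $g_0$ and $\Theta$ on an open part of the brane. Attach a thin piece $y\le0$ of it there. The result is a connected smooth Einstein manifold, and so it is analytic. An analytic identity that holds on the attached piece then holds throughout the bulk.

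### B. A de Sitter core

For the core (11), equation (22) gives $\Theta=\ell^{-1}(1+\rho_c/\lambda)\,g$, and $(1+\rho_c/\lambda)^2=1+H^2\ell^2$. These are the data at $y=0$ of hyperbolic space,

$$dy^2+H^2\ell^2\sinh^2\!\left(\frac{y_0-y}{\ell}\right)g_0,\qquad H\ell\sinh\frac{y_0}{\ell}=1.$$

The Weyl tensor of the bulk therefore vanishes everywhere. In the vacuum exterior $\Theta=g/\ell$, and the Gauss equation shows that the exterior is flat.

### C. A Schwarzschild exterior

A Schwarzschild exterior has the data of the black string [18],

$$dy^2+e^{-2y/\ell}g_0.$$

Let $r$ now denote the area radius of the rotation orbits in the bulk. Then $2r^2=\sum_i|J_i|^2$, where $J_i$ are the rotation generators. Define

$$V=|\nabla r|^2-\frac{r^2}{\ell^2}.$$

If $\bar r$ is the Schwarzschild coordinate, the black string has

$$r=e^{-y/\ell}\bar r,\qquad V=1-\frac{2M}{\bar r},\qquad N^2=e^{-2y/\ell}V.$$

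Eliminating $y$ and $\bar r$ gives

$$4M^2N^2=r^2\,V(1-V)^2.\tag{23}$$

Both sides are analytic where $r>0$. That set is connected, because the common zero set of the $J_i$ has codimension at least two. Thus (23) holds wherever $r>0$ in the bulk.

Now approach a regular centre on the brane. There $r\to0$, while $|\nabla r|$ stays bounded because the $J_i$ are smooth. The right side of (23) tends to zero, but $N$ has a positive limit. Hence $M=0$.

### D. The tidal charge

Set $\ell=1$. We call the bulk *asymptotically anti-de Sitter* if it contains a wedge

$$\{(X,z)\in\mathbb R^3\times\mathbb R:\ |X|\ge L_0,\ 1\le z\le|X|\},$$

with the brane at $z=1$ and the rotations acting on $X$, in which $h=z^{-2}\hat h$, $N=z^{-1}\hat N$ and

$$|\partial^j(\hat h-\mathbb 1)|+|\partial^j(\hat N-1)|\le C|X|^{-\vartheta-j},\qquad j=0,1,2,\tag{24}$$

for some $\vartheta>1/2$. This is the usual threshold for a well-defined mass. Linear theory [15] suggests $\vartheta=1$. Nothing is assumed outside the wedge.

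The static equations on $\Sigma$ are

$$\nabla^2N=N(\mathrm{Ric}_h+4h),\qquad\Delta N=4N,$$

where $\nabla^2$ is the Hessian. Define

$$\Pi=\nabla^2N-Nh,\qquad Q=|\nabla N|^2-N^2.$$

Up to sign, $\Pi/N$ is the electric part of the bulk Weyl tensor with respect to the static observers. Bochner's formula gives identities familiar from static uniqueness theorems [26]:

$$\nabla Q=2\,\Pi(\nabla N,\cdot),\qquad\operatorname{div}\frac{\nabla Q}{N}=\frac{2|\Pi|^2}{N}.\tag{25}$$

Let $\nabla_b$ and $\Delta_b$ be the gradient and Laplacian of the spatial brane. In the vacuum exterior, (22) says that $\partial_nN=N$ and that $\partial\Sigma$ has all principal curvatures equal to 1. It follows that $\Pi(n,e)=0$ for tangent vectors $e$, and that

$$\Pi(n,n)=(4N-\Delta_bN-3N)-N=-\Delta_bN.$$

On the exterior brane we therefore have

$$Q=|\nabla_bN|^2,\qquad\frac{\partial_nQ}{N}=-2\Delta_bN.\tag{26}$$

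For the tidal metric, $\Delta_bN=q\sqrt f/r^4$. We show, more generally, that if $r^4\Delta_bN\to q$ then $q=0$.

By (24) and the conformal invariance of the Weyl tensor,

$$|\Pi|_h\le Cz|X|^{-2-\vartheta},\qquad|\nabla N|_h\le C/z.$$

The first identity in (25) gives $|\partial_zQ|\le Cz^{-1}|X|^{-2-\vartheta}$. On the brane, $Q=O(|X|^{-2-2\vartheta})$ by (26). Integrating in $z$, we obtain

$$|Q|\le C|X|^{-2-\vartheta}\log|X|\tag{27}$$

for large $|X|$ in the wedge.

Choose a smooth function $\zeta\ge0$, not identically zero, supported in $(1,2)$. Choose a smooth $\eta$ equal to 1 on $[0,\frac12]$ and to 0 on $[1,\infty)$. For large $L$ put $\varphi=\zeta(|X|/L)\,\eta(z/L)$. Green's identity, with (25) and (26), gives

$$-2\int_{\partial\Sigma}\varphi\,\Delta_bN=\int_{\partial\Sigma}\frac{Q\,\partial_n\varphi}{N}+\int_\Sigma\frac{2\varphi|\Pi|^2}{N}-\int_\Sigma Q\operatorname{div}\frac{\nabla\varphi}{N}.\tag{28}$$

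Since $r/|X|\to1$ on the brane, the left side equals

$$-\frac{8\pi q}{L}\int\frac{\zeta(v)}{v^2}\,dv+o(L^{-1}).$$

We estimate the three terms on the right in turn.

For the first term, $\partial_z\varphi=0$ on the brane, so $\partial_n\varphi=O(L^{-1-\vartheta})$. This term is $O(L^{-3\vartheta})$.

For the second term, the volume element is comparable to $z^{-4}d^3X\,dz$. The integrand is thus $O(z^{-1}L^{-4-2\vartheta})\,d^3X\,dz$, and the integral is $O(L^{-1-2\vartheta}\log L)$.

For the third term, write

$$\operatorname{div}\frac{\nabla\varphi}{N}\,dV_h=\partial_i\!\left(z^{-1}\mathsf A^{ij}\partial_j\varphi\right)d^3X\,dz,\qquad\mathsf A^{ij}=\frac{\sqrt{\det\hat h}\;\hat h^{ij}}{\hat N}.$$

Here $\mathsf A^{ij}=\delta^{ij}+O(L^{-\vartheta})$ and $\partial\mathsf A=O(L^{-1-\vartheta})$. Also $\partial_z\varphi$ is supported in $z\ge L/2$. Hence

$$\partial_i\!\left(z^{-1}\mathsf A^{ij}\partial_j\varphi\right)=O\!\left(z^{-1}L^{-2}+z^{-2}L^{-1-\vartheta}\right).$$

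With (27), the third term is $O(L^{-1-\vartheta}\log^2L+L^{-2\vartheta}\log L)$.

Because $\vartheta>1/2$, all three terms are $o(L^{-1})$. Multiplying (28) by $L$ and letting $L\to\infty$ gives $q=0$. We collect the conclusions.

**Theorem 2.** *Suppose that a static, spherically symmetric brane with a vacuum exterior has a static vacuum bulk.*

*(a) If the brane has a de Sitter core (11) with $p=-\rho=-\rho_c<0$, its exterior is flat.*

*(b) If the brane has a regular centre and a Schwarzschild exterior, then $M=0$.*

*(c) If the bulk is asymptotically anti-de Sitter in the sense of (24) and $r^4\Delta_bN$ has a limit at infinity, that limit is zero. In particular, a tidal exterior has $q=0$.*

*Consequently, a star with a regular centre, a tidal exterior and an asymptotically anti-de Sitter static vacuum bulk has $M=q=0$.*

Parts (a) and (b) hold for an arbitrarily thin collar of the brane. Part (c) uses only the distant region, so it applies also to tidal charged black holes.

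## X. Final remarks

We have revisited the three-region gravastar with conformal motion of [10]. Within the brane equations used there, the central singularity and the surface layer can both be removed. The solutions of Theorem 1 have bounded curvature and continuous isotropic pressure, and they approach the black hole limit for every brane tension. The anisotropy required by [3] comes entirely from the Weyl term, as was anticipated in [10]. The shell is obtained from a convergent expansion rather than in elementary functions. We have not studied stability, which the brane equations alone do not determine.

Theorem 2 shows that regularity on the brane is not enough. The solutions of Theorem 1 have no static vacuum bulk. The same holds for the gravastars of [11,12] and the stars of [27], insofar as they have a regular centre and a Schwarzschild exterior. The tidal exterior of [10] with $q\ne0$ has no asymptotically anti-de Sitter static vacuum bulk. These statements turn the expectations drawn from linear theory and from the black string [16–18] into nonlinear results.

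A static gravastar with such a bulk must therefore have Weyl stresses in its core, and an exterior that is neither Schwarzschild nor tidal charged. Whether an ultracompact solution of that kind exists, with or without conformal motion, remains open.
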